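\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\H{\mathbb{H}}\def\S{\mathbb{S}}
\def\Nil{\mathrm{Nil}_3}\def\Ek{\mathbb{E}^3(\kappa,\tau)}
\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Embedded Weingarten tori in the Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Alexandrov's theorem on compact embedded elliptic Weingarten surfaces is false in the Heisenberg space $\Nil=\mathbb{E}^3(0,\tau)$, even for equations arbitrarily close to constant mean curvature. Let $0<H_0<\frac{\sqrt3}{2}|\tau|$. We show that: (i) for every small $\delta\neq0$ there are infinitely many non-congruent embedded tori in $\Nil$ with $2H+\delta K_e=2H_0$, and (ii) the same holds for the small perturbations of $H=H_0$ in an open and dense set of directions among elliptic Weingarten equations. We also obtain embedded linear Weingarten tori in the universal cover of $\mathrm{PSL}(2,\R)$, for an open set of its rotationally symmetric homogeneous metrics.
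\end{abstract}

\maketitle

\section{Introduction}

Let $H$, $K_e$ and $K$ denote the mean, extrinsic and Gauss curvatures of an oriented surface in a Riemannian three-manifold. The surface is an \emph{elliptic Weingarten surface} if
\begin{equation}\label{wein}
H=\phi(H^2-K_e),\qquad \phi\in C^\infty([0,\infty)),\qquad 4t\,\phi'(t)^2<1 .
\end{equation}
Besides the constant mean curvature (CMC) equation, the basic example is the \emph{linear Weingarten} relation
\begin{equation}\label{lin}
2H+\delta K_e=2H_0,\qquad 1+2\delta H_0>0 .
\end{equation}
In $\R^3$ and $\H^3$, the two classical uniqueness theorems for CMC surfaces hold for every equation \eqref{wein}: a compact solution is a round sphere if it has genus zero (Hopf's theorem \cite{Ho}), or if it is embedded (Alexandrov's theorem \cite{A}).

Both questions have been much studied in the homogeneous spaces $\Ek$, which fiber over a surface of constant curvature $\kappa$ with bundle curvature $\tau$. Abresch and Rosenberg \cite{AR1,AR2} proved that CMC spheres in these spaces are rotational. G\'alvez and Mira \cite{GM} extended this to a large class of elliptic Weingarten equations, which includes all those where $\phi$ lies between two positive constants.

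Alexandrov's theorem is more delicate. His reflection method only needs ellipticity and enough mirror symmetries, so it works for \eqref{wein} in $\H^2\times\R$ and in $\mathrm{Sol}_3$; see \cite{HH,DM} for the CMC case. There are no mirror symmetries when $\tau\ne0$. It is conjectured that compact embedded CMC surfaces are nevertheless spheres in the Heisenberg space $\Nil=\mathbb{E}^3(0,\tau)$ and in the universal cover of $\mathrm{PSL}(2,\R)$, and this is one of the main open problems of the theory \cite[Section 4.5]{FM}. For weakly stable surfaces in $\Nil$, it was recently settled by Espinar and Mira \cite{EM}. In view of the Euclidean situation and of \cite{GM}, the natural companion of the Hopf problem for Weingarten surfaces is:

\medskip
{\bf Problem (A):} \emph{Must a compact connected elliptic Weingarten surface embedded in $\Nil$ be a sphere?}
\medskip

We show that the answer is negative, already for the relation \eqref{lin}, and as close as we wish to the CMC equation.

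\begin{theorem}\label{t1}
Let $0<H_0<\frac{\sqrt3}{2}|\tau|$. For every sufficiently small $\delta\neq0$, there exist infinitely many pairwise non-congruent embedded tori in $\Nil$ that satisfy $2H+\delta K_e=2H_0$. The same is true for the equation $2H+\delta K=2H_0$.
\end{theorem}

This behavior is generic near the CMC equation.

\begin{theorem}\label{t2}
Let $0<H_0<\frac{\sqrt3}{2}|\tau|$, and let $\chi\in C_c^\infty([0,\infty))$ lie outside a certain closed hyperplane. For every sufficiently small $\delta\ne0$, the uniformly elliptic equation
\begin{equation}\label{gen}
H=H_0+\delta\,\chi(H^2-K_e)
\end{equation}
is satisfied by infinitely many pairwise non-congruent embedded tori in $\Nil$.
\end{theorem}

By \cite[Theorem 1.5]{GM}, every immersed sphere that satisfies \eqref{gen} is rotational. So, Hopf's theorem holds and Alexandrov's theorem fails for one and the same equation. We also have:

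\begin{theorem}\label{t3}
There is $\kappa_0>0$ such that, if $-\kappa_0\tau^2<\kappa<0$, then $\Ek$ contains an embedded torus that satisfies an elliptic linear Weingarten relation \eqref{lin}.
\end{theorem}

These results will follow from our main theorem and its proof.

\begin{theorem}\label{main}
Let $0<H_0<\frac{\sqrt3}{2}|\tau|$. There is a linear functional $\cD$ on $C^\infty(\R^3)$, bounded by a multiple of the $C^1$ norm on a fixed compact set, with the following properties. We view the elements of $C^\infty(\R^3)$ as functions $\psi(H,K_e,K)$.
\begin{enumerate}
\item $\cD(K_e)=-\cD(K)\neq0$, and $\cD(\psi)=0$ if $\psi$ depends only on $H$.
\item Assume that $\cD(\psi)\ne0$. For every sufficiently small $\delta\ne0$, and every integer $n\geq n_0(\delta)$, there is a smooth embedded torus $\Sigma_n\subset\Nil$ that satisfies
\begin{equation}\label{eq}
2H+\delta\,\psi(H,K_e,K)=2H_0
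\end{equation}
with respect to its inner normal.
\item $\Sigma_n$ is invariant under a dihedral group of isometries of order $2n$. Its second fundamental form is bounded independently of $n$ and $\delta$, and its diameter tends to infinity with $n$.
\end{enumerate}
\end{theorem}

Let us comment on these statements and on related work.

To our knowledge, these are the first compact embedded elliptic Weingarten surfaces of positive genus in a homogeneous manifold diffeomorphic to $\R^3$. The closest earlier result is due to Bueno \cite{B}. He found embedded rotational tori in $\Nil$ and in the universal cover of $\mathrm{PSL}(2,\R)$ whose mean curvature is a suitable non-constant function of the angle between the normal and the fibers. Those equations single out a direction of the ambient space, and are not relations between the principal curvatures. Liu and Ma \cite{LM} have found embedded rotational CMC tori in hemispheres of the Berger spheres with $\kappa>8\tau^2$. Both constructions solve an ordinary differential equation, whereas our tori have only finitely many symmetries.

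We do not decide the CMC conjecture, since our tori disappear at $\delta=0$ (see Remark \ref{rem}). What the results show is that, for $H_0<\frac{\sqrt3}{2}|\tau|$, its conclusion is unstable under $C^\infty$-small perturbations of the equation. In particular, it cannot be proved by an argument which, like Alexandrov's, applies to all elliptic Weingarten equations. We make no claim for larger values of $H_0$.

The idea of the proof is as follows. In $\Nil$, the rotations around a distant vertical axis have closed orbits that are almost vertical. Thus, a very small tilt is enough to close a vertical periodic surface into a large ring. For CMC unduloids, any such tilt is forbidden by a balancing formula. However, when $4H_0^2<3\tau^2$ there is a \emph{resonant} unduloid, which carries a periodic Jacobi field that does not come from an isometry. If the equation is not variational, moving along this field creates a horizontal force, measured by $\cD(\psi)$. That force compensates for the tilt.

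The general techniques that we use are known. Balancing formulas go back to \cite{KKS}. Bifurcation of Delaunay surfaces modulo a screw motion appears in Mazzeo and Pacard \cite{MP}. Caldiroli and Musso \cite{CM} bent unduloids into embedded tori of $\R^3$ whose mean curvature is a prescribed function of the position.

In Section \ref{s2} we collect some facts about $\Nil$. In Section \ref{s3} we find the resonant unduloid and compute $\cD$. Theorem \ref{main} is proved in Section \ref{s4}, and Theorems \ref{t1}, \ref{t2} and \ref{t3} in Section \ref{s5}.

\section{The Heisenberg space}\label{s2}

The sign of $\tau$ does not affect the isometry class of $\Nil$, and the statements above are invariant under homotheties. So, \emph{we assume from now on that $H_0=1$ and $\tau>2/\sqrt3$.}

\subsection{Basic formulas}
We view $\Nil$ as $\C\times\R$, with coordinates $w=x+iy=\rho e^{i\theta}$ and $z$, and with the metric
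$$ds^2=d\rho^2+\rho^2d\theta^2+(dz-\tau\rho^2d\theta)^2 .$$
The rotations around the $z$-axis, the map $\sigma(w,z)=(\bar w,-z)$ and the left translations
$$(w,z)\mapsto\big(w+w_0,\ z+z_0+\tau\im(\bar w_0w)\big)$$
are isometries. Thus, we have the Killing fields $\partial_\theta$ and
$$\xi=\partial_z,\qquad X=\partial_x+\tau y\,\partial_z,\qquad Y=\partial_y-\tau x\,\partial_z .$$
The unit field $\xi$ commutes with all of them.

Let $\Sigma$ be a surface with unit normal $N$ and shape operator $A=-\overline\nabla N$. For a Killing field $Z$ we write $u_Z=\langle Z,N\rangle$, and $Z^\top$ for its tangent part. Let $\nu=u_\xi$. Then (see e.g. \cite{D})
\begin{equation}\label{gauss}
K=K_e+\tau^2-4\tau^2\nu^2,\qquad \Ric(N)=-2\tau^2+4\tau^2\nu^2,\qquad \Div Z^\top=2Hu_Z .
\end{equation}
Let $\cL=\Delta+|A|^2+\Ric(N)$ be the Jacobi operator. Under a variation with velocity $fN$ we have
\begin{equation}\label{var}
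2\dot H=\cL f,\qquad (dA)^{\textstyle\cdot}=-2Hf\,dA,\qquad \dot u_Z=-\langle\nabla f,Z^\top\rangle .
\end{equation}
If $H$ is constant, then $\cL u_Z=0$.

For $L>0$, let $M_L$ be the quotient of $\Nil$ by the translation $z\mapsto z+L$. The fields $X,Y,\xi$ descend to $M_L$.

\begin{lemma}\label{bal}
Let $\Sigma$ be the boundary of a compact $C^2$ domain in $M_L$. Then
$$\int_\Sigma u_X\,dA=\int_\Sigma Hu_X\,dA=0,\qquad \int_\Sigma K_eu_X\,dA=-\int_\Sigma Ku_X\,dA=2\tau^2\int_\Sigma\nu^2u_X\,dA .$$
\end{lemma}

\begin{proof}
By approximation, we may assume that $\Sigma$ is smooth. The flow of $X$ preserves the enclosed volume, the area, and $\int_\Sigma 2H\,dA$. The first two facts give the first two identities. By \eqref{var}, the third one gives $\int_\Sigma(\Ric(N)-2K_e)u_X\,dA=0$. Now use \eqref{gauss}.
\end{proof}

\subsection{Rotations around a distant axis}
Consider the Killing fields
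$$Z_\ep=\xi+\ep Y-\tau\ep^2\partial_\theta ,\qquad |\ep|<\frac1{2\tau},$$
and denote the flow of $Z_\ep$ by $\exp(tZ_\ep)$. For $L>0$ and $U=\{w\in\C:|w|<2\}$, define
$$\Psi_{\ep,L}:U\times\R\to\Nil,\qquad \Psi_{\ep,L}(w,s)=\exp(sLZ_\ep)(w,0).$$
This map depends smoothly on $(\ep,L)$, and $\Psi_{0,L}(w,s)=(w,sL)$. It is a local diffeomorphism, since $dz(Z_\ep)=1-\tau\ep x>0$ on $U\times\{0\}$. The isometry $\sigma$ takes $Z_\ep$ to $-Z_\ep$, and the rotation $\varsigma(w,z)=(-w,z)$ takes $Z_\ep$ to $Z_{-\ep}$. Hence
\begin{equation}\label{sym}
\sigma\,\Psi_{\ep,L}(w,s)=\Psi_{\ep,L}(\bar w,-s),\qquad \varsigma\,\Psi_{\ep,L}(w,s)=\Psi_{-\ep,L}(-w,s).
\end{equation}

\begin{lemma}\label{ring}
Assume that $n\tau\ep^2L=2\pi$ for a positive integer $n$. Then $\exp(LZ_\ep)$ is a rotation of order $n$ around the vertical line $w=R:=1/(\tau\ep)$, and $\Psi_{\ep,L}$ induces an embedding of $U\times(\R/n\Z)$ into $\Nil$.
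\end{lemma}

\begin{proof}
The left translation by $(R,0)$ takes $\partial_\theta$ to
$$\partial_\theta-R\,\partial_y+\tau R(x-R)\,\partial_z=-\frac{1}{\tau\ep^2}\,Z_\ep .$$
So, $Z_\ep$ generates the rotations around the line $w=R$, and all its orbits away from that line have minimal period $2\pi/(\tau\ep^2)=nL$. The functions $|w-R|$ and $z-\tau Ry$ are constant on each orbit. Since $|R|>2$, they separate the points of $U\times\{0\}$. Thus, different points of $U\times\{0\}$ lie on different orbits, and the lemma follows.
\end{proof}

\section{A resonant unduloid}\label{s3}

\subsection{Unduloids and their Jacobi operator}
The rotational CMC surfaces of $\Nil$ are well known \cite{T,FMP}. We need a conformal parametrization of the unduloids.

Fix $F\in(0,1/4)$, and let $\rho_\pm=\frac12(1\pm\sqrt{1-4F})$. Let $P(t)$ be the non-constant solution of
$$P'^2=4\Lambda\,(P-p^2)=4\Lambda\,(\rho_+^2-P)(P-\rho_-^2),\qquad \Lambda:=P(1+\tau^2P),\quad p:=P+F,$$
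that oscillates between $P(0)=\rho_-^2$ and $\rho_+^2$. Let $\omega$ be its period. Then $P$ is even, and $P'>0$ on $(0,\omega/2)$. Put $\rho=\sqrt P$, and define $\beta(t)$, $z(t)$ by
$$\beta'=\tau p,\qquad z'=(1+\tau^2P)\,p,\qquad \beta(0)=z(0)=0 .$$
The \emph{unduloid} $D_F$ is the rotational surface $(t,v)\mapsto\big(\rho(t)e^{i(v+\beta(t))},z(t)\big)$.

In the orthonormal frame dual to $(d\rho,\ \rho\,d\theta,\ dz-\tau\rho^2d\theta)$ we have $\partial_t=(\rho',\tau\rho p,p)$ and $\partial_v=(0,\rho,-\tau P)$. It follows that the induced metric is $\Lambda(dt^2+dv^2)$, and that the inner normal satisfies
\begin{equation}\label{normal}
N=(-p/\rho,\ \tau\rho\nu,\ \nu),\qquad \nu=\frac{P'}{2\Lambda},\qquad \xi^\top=\frac{p\,\partial_t-\tau P\,\partial_v}{\Lambda}.
\end{equation}
So $\Div\xi^\top=p'/\Lambda=2\nu$, and $H=1$ by \eqref{gauss}.

Since $z'>0$, $D_F$ is a radial graph over the variables $(z,\theta)$. It is invariant under $\sigma$, which acts by $(t,v)\mapsto(-t,-v)$. It is also invariant under the vertical translation by $L_F:=z(\omega)$, which acts by
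$$(t,v)\mapsto(t+\omega,v-T),\qquad T=T(F):=\beta(\omega).$$
Thus, for $j\ge1$, a function $\re(g(t)e^{ijv})$ is $L_F$-periodic and $\sigma$-invariant exactly when
\begin{equation}\label{per}
g(t+\omega)=e^{ijT}g(t),\qquad g(-t)=\overline{g(t)} .
\end{equation}

In the same frame, $X+iY=e^{i\theta}(1,i,-2i\tau\rho)$. Hence
$$u_X+iu_Y=-h(t)e^{iv},\qquad h:=(p/\rho+i\tau\rho\nu)\,e^{i\beta}.$$
The function $h$ satisfies \eqref{per} for $j=1$. Write $h=re^{i\vartheta}$, with $r>0$ and $\vartheta(0)=0$. Then $r^2=1-\nu^2$. Since $p>0$, and $\nu$ vanishes at $0$, $\omega/2$ and $\omega$, we have $\vartheta(\omega/2)=T/2$ and $\vartheta(\omega)=T$.

The Jacobi operator of $D_F$ has the form $\cL=\Lambda^{-1}(\partial_t^2+\partial_v^2+V(t))$. As $\nu$, $u_X$ and $u_Y$ are Jacobi fields,
\begin{equation}\label{ode}
\nu''+V\nu=0,\qquad h''+(V-1)h=0 .
\end{equation}

\begin{lemma}\label{pot}
Let $c=2\tau F$. Then $\im(\bar hh')=r^2\vartheta'=c$, and $V=2r^2+c^2-4F$.
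\end{lemma}

\begin{proof}
By \eqref{ode}, $\im(\bar hh')$ is constant. At $t=0$ we have $p=\rho=\rho_-$, $r=1$, $r'=0$ and $\nu'=1-2\rho_-=\sqrt{1-4F}$. So,
$$\vartheta'(0)=\tau\rho_-\big(1+\nu'(0)\big)=2\tau\rho_-(1-\rho_-)=c .$$
Let $Q=\nu'^2+|h'|^2$. From \eqref{ode} and $\nu^2+r^2=1$ we get $Q'=(r^2)'$. Evaluating at $t=0$ gives $Q=r^2+c^2-4F$. Finally, differentiating $\nu^2+|h|^2=1$ twice gives $V=Q+r^2$.
\end{proof}

\subsection{The resonance}
The next lemma is the only place where we use that $\tau>2/\sqrt3$.

\begin{lemma}\label{res}
There is $F_0\in(0,1/4)$ at which $T-\pi$ has an isolated zero and changes sign, and such that $V<4$ on $D_{F_0}$.
\end{lemma}

\begin{proof}
The substitution $P=\rho_-^2\cos^2\alpha+\rho_+^2\sin^2\alpha$ gives
$$T(F)=2\tau\int_0^{\pi/2}\frac{p}{\sqrt{P(1+\tau^2P)}}\,d\alpha .$$
So, $T$ is real analytic on $(0,1/4)$. The integrand is at most $1$, since $p^2\le P$. By dominated convergence,
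$$\lim_{F\to0}T(F)=2\tau\int_0^{\pi/2}\frac{\sin\alpha\,d\alpha}{\sqrt{1+\tau^2\sin^2\alpha}}=2\arctan\tau<\pi .$$
As $3\tau^2>4$, there is $F_*\in(0,1/4)$ for which $3c^2+4F_*=2$. For this value, Lemma \ref{pot} gives $V\le4c^2$. The solution $\nu$ of \eqref{ode} vanishes at $0$ and $\omega/2$, so $\omega\geq\pi/c$ by Sturm comparison. Therefore
$$T(F_*)=\int_0^\omega\frac{c}{r^2}\,dt>c\,\omega\geq\pi .$$
By analyticity, $T-\pi$ changes sign at an isolated zero $F_0\in(0,F_*)$. There, $c^2<2/3$, and so $V<4$.
\end{proof}

We fix this $F_0$, write $L_0=L_{F_0}$, and let $D\subset M_{L_0}$ be the torus induced by $D_{F_0}$. As $e^{iT}=-1$ is real, both $h$ and $\bar h$ satisfy \eqref{per} for $j=1$. This gives two linearly independent $\sigma$-invariant Jacobi fields on $D$:
$$k_1=u_X=-\re(he^{iv}),\qquad k_2=\re(\bar he^{iv}).$$

\begin{lemma}\label{ker}
Every $\sigma$-invariant Jacobi field on $D$ with zero mean on each parallel is a linear combination of $k_1$ and $k_2$.
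\end{lemma}

\begin{proof}
Each Fourier component $\re(ge^{ijv})$, $j\geq1$, satisfies \eqref{per} and $g''+(V-j^2)g=0$. Hence
$$\int_0^\omega|g'|^2\,dt=\int_0^\omega(V-j^2)|g|^2\,dt ,$$
and $V<4$ forces $g=0$ when $j\geq2$. When $j=1$, $g$ is a combination of $h$ and $\bar h$, which are independent because $c\ne0$. The coefficients are real, by the second condition in \eqref{per}.
\end{proof}

\subsection{The functional $\cD$}
Let $S_a\subset M_{L_0}$ be a smooth variation of $S_0=D$ with normal velocity $k_2$. We define
\begin{equation}\label{defD}
\cD(\psi)=\frac{d}{da}\Big|_{a=0}\int_{S_a}\psi(H,K_e,K)\,u_X\,dA .
\end{equation}
This does not depend on the choice of the variation. It is linear in $\psi$, and is bounded by a multiple of the $C^1$ norm of $\psi$ on the compact set of values that $(H,K_e,K)$ takes on $D$. The next lemma proves item (1) of Theorem \ref{main}.

\begin{lemma}\label{drift}
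If $\psi$ depends only on $H$, then $\cD(\psi)=0$. Moreover,
$$\cD(K_e)=-\cD(K)=-8\pi\tau^3\int_0^\omega P\,\nu\,r^2\sin2\vartheta\,dt<0 .$$
\end{lemma}

\begin{proof}
Since $\cL k_2=0$, we have $H=1+O(a^2)$ on $S_a$. So the first assertion follows from Lemma \ref{bal}.

Write $u=u_X$. By Lemma \ref{bal} again, $\cD(K_e)=-\cD(K)=2\tau^2\dot I$, where $\dot I$ is the derivative of $\int_{S_a}\nu^2u\,dA$ at $a=0$. By \eqref{var},
$$\dot I=\int_Dk_2\Big(\Div\big(2\nu u\,\xi^\top+\nu^2X^\top\big)-2\nu^2u\Big)dA .$$
As $X$ and $\xi$ are Killing fields and $A$ is symmetric, $X^\top(\nu)-\xi^\top(u)=\langle[X,\xi],N\rangle=0$. Together with \eqref{gauss}, this yields
$$\dot I=\int_Dk_2\big(2u\,\xi^\top(\nu)+4\nu\,\xi^\top(u)+4\nu^2u\big)\,dA .$$
We now use \eqref{normal}, $dA=\Lambda\,dt\,dv$ and $2\nu\Lambda=p'$, and integrate in $v$:
\begin{align*}
\dot I&=-\pi\re\int_0^\omega h\,\Big(2p\nu'h+4\nu(ph'-i\tau Ph)+2\nu p'h\Big)\,dt\\
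&=-\pi\re\int_0^\omega\Big((2p\nu h^2)'-4i\tau P\nu h^2\Big)\,dt=-4\pi\tau\int_0^\omega P\,\nu\,r^2\sin2\vartheta\,dt .
\end{align*}
The last integrand is even and $\omega$-periodic. It is positive on $(0,\omega/2)$, because there $\nu>0$ and $\vartheta$ increases from $0$ to $T/2=\pi/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

Fix $\psi$ with $\cD(\psi)\neq0$. We look for solutions of \eqref{eq} that are close to $D$ over one period and are invariant under $\exp(LZ_\ep)$, with $\ep\neq0$.

\subsection{Reduction to two equations}\label{s41}
Let $\T=(\R/\Z)\times(\R/2\pi\Z)$, with coordinates $(s,\theta)$. Let $C^{k,1/2}_\sigma$ be the H\"older space of functions on $\T$ that are invariant under $(s,\theta)\mapsto(-s,-\theta)$. Given $\varrho\in C^{2,1/2}_\sigma$ with $0<\varrho<2$, consider the immersion
\begin{equation}\label{imm}
(s,\theta)\mapsto\Psi_{\ep,L}\big(\varrho(s,\theta)e^{i\theta},s\big)
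\end{equation}
with its inner normal, and put
$$\cE(\varrho,L,\ep,\delta)=2H-2+\delta\,\psi(H,K_e,K).$$
Here $K$ is given by \eqref{gauss}, so $\cE$ is a second order operator. Changing $s$ to $s+1$ amounts to composing \eqref{imm} with the isometry $\exp(LZ_\ep)$. By this and \eqref{sym}, $\cE$ is a smooth map with values in $C^{0,1/2}_\sigma$.

The unduloid $D_F$ corresponds to a function $\varrho_F(s)$ that depends smoothly on $F$, and $\cE(\varrho_F,L_F,0,0)=0$. We use $(s,\theta)$ to identify $D_F/L_F\Z$ with $\T$. Let $q_F=\langle\partial_\rho,N\rangle=-p/\rho$, which never vanishes, and $q=q_{F_0}$. The derivative of $\cE$ with respect to $\varrho$ at $(\varrho_F,L_F,0,0)$ is $\dot\varrho\mapsto\cL(q_F\dot\varrho)$, where $\cL$ is the Jacobi operator of $D_F$.

Let $\Pi$ be the orthogonal projection of $L^2(D)$ onto the span of $k_1,k_2$. We consider the system
\begin{equation}\label{sys}
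\cE(\varrho,L,\ep,\delta)=\mu_1k_1+\mu_2k_2,\qquad \Pi(q\varrho)=a\,k_2,\qquad \frac1{2\pi}\int_0^{2\pi}\varrho(0,\theta)\,d\theta=\varrho_F(0).
\end{equation}

\begin{lemma}\label{ift}
For $(a,F,\ep,\delta)$ near $(0,F_0,0,0)$, the system \eqref{sys} has a unique solution $(\varrho,L,\mu_1,\mu_2)$ near $(\varrho_{F_0},L_0,0,0)$, and it depends smoothly on the parameters. Moreover:
\begin{enumerate}
\item For $a=\ep=\delta=0$, the solution is $(\varrho_F,L_F,0,0)$.
\item At $(0,F_0,0,0)$ we have $q\,\partial_a\varrho=k_2$ and $\partial_aL=0$.
\item Changing $(a,\ep)$ to $(-a,-\ep)$ changes the solution to $(\varrho(s,\theta+\pi),L,-\mu_1,-\mu_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linearization of \eqref{sys} with respect to $(\varrho,L,\mu_1,\mu_2)$ at the base point is Fredholm of index zero, because $\cL$ is elliptic and self-adjoint and we have added three unknowns and three equations. We check that it is injective. Suppose that
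$$\cL(q\dot\varrho)+\dot L\,\partial_L\cE=\dot\mu_1k_1+\dot\mu_2k_2,\qquad \Pi(q\dot\varrho)=0,\qquad \int_0^{2\pi}\dot\varrho(0,\theta)\,d\theta=0 .$$
The function $\partial_L\cE$ does not depend on $\theta$, so the left side of the first equation is orthogonal to $k_1$ and $k_2$. Hence $\dot\mu_1=\dot\mu_2=0$. By Lemma \ref{ker} and the second equation, $\dot\varrho$ does not depend on $\theta$ either.

Thus $(\dot\varrho,\dot L)$ is an infinitesimal deformation of $D_{F_0}$ through rotational surfaces that preserves $H$. At a fixed height, the variation of the radius is
$$\dot\varrho(s)-\frac{\dot L}{L_0}\,s\,\varrho_{F_0}'(s),\qquad s\in\R .$$
This function solves a homogeneous linear ODE of second order. It is even and vanishes at $s=0$, so it is identically zero. Since $\dot\varrho$ is periodic and $s\varrho'_{F_0}(s)$ is unbounded, we get $\dot L=0$ and $\dot\varrho=0$.

The implicit function theorem now applies. Items (1) and (2) follow from uniqueness for \eqref{sys} and for its linearization. Item (3) follows from uniqueness, from \eqref{sym}, and from $k_i(s,\theta+\pi)=-k_i(s,\theta)$.
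\end{proof}

It remains to solve $\mu_1=\mu_2=0$, together with the closing condition of Lemma \ref{ring}.

\subsection{The balancing equation}\label{s42}
Let $\varrho$ and $L$ be given by Lemma \ref{ift}. Let $\hat u$ and $d\hat A$ denote the function $u_X$ and the area element of the \emph{untilted} torus $(s,\theta)\mapsto(\varrho e^{i\theta},sL)$ in $M_L$. Define
$$\cB(a,F,\ep,\delta)=\int_\T\cE(\varrho,L,\ep,\delta)\,\hat u\,d\hat A=\int_\T(\mu_1k_1+\mu_2k_2)\,\hat u\,d\hat A .$$
At the base point we have $\hat u=k_1$. So, near that point,
\begin{equation}\label{imp}
\cB=0\ \text{ and }\ \mu_2=0\quad\Longrightarrow\quad\mu_1=0 .
\end{equation}
The function $\cB$ is odd in $(a,\ep)$, by item (3) of Lemma \ref{ift}. By Lemma \ref{bal},
\begin{equation}\label{B0}
\cB(a,F,0,\delta)=\delta\int_\T\psi(H,K_e,K)\,\hat u\,d\hat A .
\end{equation}

\begin{lemma}\label{tilt}
Near $(0,F_0,0,0)$, we have $\partial_\ep\cB\neq0$, and the equation $\cB=0$ is equivalent to
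\begin{equation}\label{eps}
\ep=a\,\delta\,e(a,F,\delta),
\end{equation}
where $e$ is a smooth function without zeros.
\end{lemma}

\begin{proof}
At the base point $\cE=0$, and the terms $\cL(q\,\partial_\ep\varrho)$ and $\partial_L\cE$ are orthogonal to $k_1$. Hence $\partial_\ep\cB=\int_Du_X\,\partial_\ep\cE\,dA$ there, where the last derivative is taken with $\varrho$ and $L$ fixed.

Since $\xi$ and $Y$ commute, the derivative of $\Psi_{\ep,L}$ at $\ep=0$ is the vector field $zY$. So $\partial_\ep\cE=\cL(zu_Y)$. We apply Green's formula on $\{0\le t\le\omega\}$. The functions $u_X$, $u_Y$ and $z'$ are invariant under the vertical period, while $z$ increases by $L_0$. By Lemma \ref{pot}, we obtain
$$\partial_\ep\cB=L_0\int_0^{2\pi}\big(u_X\,\partial_tu_Y-u_Y\,\partial_tu_X\big)\,dv=2\pi L_0\,c\neq0 .$$

Therefore $\cB=0$ defines a smooth function $\ep(a,F,\delta)$. It vanishes for $a=0$ by oddness, and for $\delta=0$ by \eqref{B0}. So it has the form \eqref{eps}. We differentiate the identity $\cB=0$ with respect to $a$ and $\delta$ at the base point. By \eqref{B0}, item (2) of Lemma \ref{ift} and \eqref{defD}, this gives
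$$2\pi L_0\,c\;e(0,F_0,0)+\cD(\psi)=0 .$$
Thus $e(0,F_0,0)\ne0$.
\end{proof}

\subsection{The resonance equation}\label{s43}
We substitute \eqref{eps} into the solution of Lemma \ref{ift}. The function $\mu_2$ is then odd in $a$, so
$$\mu_2=a\,G(a,F,\delta)$$
for a smooth function $G$.

\begin{lemma}\label{sign}
For $F$ near $F_0$, $G(0,F,0)$ is a negative multiple of $\sin T(F)$.
\end{lemma}

\begin{proof}
Let $\delta=0$, so that $\ep=0$. We differentiate \eqref{sys} with respect to $a$ at $a=0$. By item (3) of Lemma \ref{ift}, $\partial_aL=0$. So, the function $f=q_F\,\partial_a\varrho$ on $D_F$ satisfies
\begin{equation}\label{lf}
\cL f=(\partial_a\mu_1)\,k_1+G(0,F,0)\,k_2 ,
\end{equation}
and $f\to k_2$ in $C^2$ as $F\to F_0$. The linearized system is uniquely solvable and splits into Fourier modes. Hence $f=\re(g(t)e^{iv})$, where $g$ satisfies \eqref{per} for $j=1$.

We test \eqref{lf} on $\Omega=\{|t|\le\omega/2\}\subset D_F$ against the two Jacobi fields $u_X$ and $\tilde u=\re(\bar he^{iv})$ of $D_F$. The first one is periodic, so $\int_\Omega u_X\,\cL f\,dA=0$. For the second one, \eqref{ode} gives
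$$\int_\Omega\tilde u\,\cL f\,dA=\pi\re\big(W(\omega/2)-W(-\omega/2)\big),\qquad W:=g'h-gh' .$$
By \eqref{per}, $W(t+\omega)=e^{2iT}W(t)$ and $W(-t)=-\overline{W(t)}$. It follows that $W(\omega/2)=i\,b\,e^{iT}$ for a real number $b=b(F)$, and that
$$\int_\Omega\tilde u\,\cL f\,dA=-2\pi\,b(F)\sin T(F).$$
For $F=F_0$ we have $g=\bar h$, $W=-2ic$ and $e^{iT}=-1$. So $b(F_0)=2c$, and $b>0$ near $F_0$.

As $F\to F_0$, the matrix of the products of $k_1,k_2$ with $u_X,\tilde u$ on $\Omega$ tends to the Gram matrix of $k_1,k_2$, which is positive definite. The lemma follows from Cramer's rule.
\end{proof}

\subsection{Closing the ring}\label{s44}
By Lemmas \ref{res} and \ref{sign}, we can choose $F_-<F_0<F_+$, as close to $F_0$ as needed, so that $G(0,F_-,0)$ and $G(0,F_+,0)$ have opposite signs. We then choose $a_0,\delta_0>0$ so that $G(a,F_\pm,\delta)$ has the sign of $G(0,F_\pm,0)$ whenever $|a|\le a_0$ and $|\delta|\le\delta_0$.

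Fix $\delta$ with $0<|\delta|\le\delta_0$. By \eqref{eps},
$$\Theta(a,F):=\tau\ep^2L=a^2\delta^2\,\tau e^2L ,$$
where $\tau e^2L$ is a smooth positive function of $(a,F,\delta)$. Taking $a_0$ smaller if necessary, we have $\partial_a\Theta>0$ for $0<a\le a_0$ and $F\in[F_-,F_+]$. Also, $\Theta(0,F)=0$. So, for every sufficiently large integer $n$, the equation
\begin{equation}\label{close}
\Theta(a,F)=2\pi/n
\end{equation}
has a unique solution $a=a_n(F)\in(0,a_0)$, which is continuous on $[F_-,F_+]$. By the intermediate value theorem, $G(a_n(F),F,\delta)=0$ for some $F$.

For these values of the parameters we have $\mu_2=0$ and $\cB=0$. Hence $\mu_1=0$ by \eqref{imp}, and $\cE(\varrho,L,\ep,\delta)=0$. This equation is elliptic at $\varrho$, since $\delta$ is small and $\varrho$ is $C^2$-close to $\varrho_{F_0}$. So $\varrho$ is smooth.

The set $\{(\varrho(s,\theta)e^{i\theta},s)\}$ is an embedded torus in $U\times(\R/n\Z)$. By \eqref{close} and Lemma \ref{ring}, its image $\Sigma_n$ under $\Psi_{\ep,L}$ is an embedded torus in $\Nil$, and it satisfies \eqref{eq}. This proves item (2) of Theorem \ref{main}.

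The torus $\Sigma_n$ is invariant under the dihedral group generated by $\exp(LZ_\ep)$ and $\sigma$. Its second fundamental form is uniformly bounded, because $(\varrho,L,\ep)$ stays in a fixed small neighborhood of $(\varrho_{F_0},L_0,0)$. Finally, its projection to $\C$ goes around the point $R=1/(\tau\ep)$ at distance at least $|R|-2$, and $R^2=nL/(2\pi\tau)$ by \eqref{close}. As the projection does not increase distances, the diameter of $\Sigma_n$ tends to infinity. This proves item (3), and completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{rem}
\emph{For $\delta=0$, Lemma \ref{tilt} forces $\ep=0$, so the construction gives no CMC tori. The tori $\Sigma_n$ are not rotational. Indeed, a continuous group of symmetries would consist of rotations around a vertical line, which for large $n$ must be the axis of $\exp(LZ_\ep)$. Then $\varrho$ would not depend on $s$, which is impossible as it is close to $\varrho_{F_0}$.}
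\end{remark}

\section{Elliptic Weingarten tori}\label{s5}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
For Theorem \ref{t1}, we apply Theorem \ref{main} to $\psi=K_e$ and to $\psi=K$. Infinitely many of the tori $\Sigma_n$ are pairwise non-congruent, since their diameters are unbounded. In the first case, the uniform curvature bound shows that for small $\delta$ they satisfy \eqref{wein} with
$$\phi(t)=\frac{\sqrt{1+2\delta H_0+\delta^2t}-1}{\delta},\qquad 4t\,\phi'(t)^2=\frac{\delta^2t}{1+2\delta H_0+\delta^2t}<1 .$$

For Theorem \ref{t2}, we extend $\chi$ smoothly to $\R$ and take $\psi=-2\chi(H^2-K_e)$. Then $\chi\mapsto\cD(\psi)$ is a continuous linear functional on $C_c^\infty([0,\infty))$. If $\chi(t)=t$ on a sufficiently large interval $[0,t_0]$, item (1) of Theorem \ref{main} gives $\cD(\psi)=2\cD(K_e)\neq0$. So the kernel of this functional is a closed hyperplane, and Theorem \ref{main} applies to every $\chi$ outside it. \qed

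\subsection{Proof of Theorem \ref{t3}}
By rescaling, it suffices to consider $\tau=2$ and all $\kappa<0$ close to zero. The space $\Ek$ is the region $\{\rho<2/\sqrt{-\kappa}\}$ with the metric
$$ds_\kappa^2=\lambda^2(d\rho^2+\rho^2d\theta^2)+(dz-\tau\lambda\rho^2d\theta)^2,\qquad \lambda=\frac{1}{1+\kappa\rho^2/4};$$
see \cite{D}. These metrics are invariant under $\sigma$ and under the rotations around the $z$-axis. They depend smoothly on $\kappa$, and $ds^2_0=ds^2$.

Take $\psi=K_e$, and fix $\delta$ and $n$ as in Section \ref{s44}. For each $F\in[F_-,F_+]$, we found there a solution $(\varrho,L,\mu_1,\mu_2,\ep,a)$ of the system formed by \eqref{sys}, $\cB=0$ and $n\tau\ep^2L=2\pi$. These solutions form a compact curve on which $\ep\neq0$, and $\mu_2$ has opposite signs at its two ends. The linearization of the system with respect to its six unknowns is invertible along this curve. This is because the unknowns were eliminated successively by means of invertible derivatives, in Lemma \ref{ift}, Lemma \ref{tilt} and \eqref{close}.

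For $\ep\ne0$, compose \eqref{imm} with the left translation by $(-1/(\tau\ep),0)$. This translation commutes with $\sigma$, and turns the flow of $Z_\ep$ into the rotations around the $z$-axis. Let $\cE_\kappa$ be the value of $2H-2+\delta K_e$ on the resulting surface, computed with the metric $ds^2_\kappa$. Near our curve and for $|\kappa|$ small, $\cE_\kappa$ takes values in $C^{0,1/2}_\sigma$ and is smooth in all its variables, including $\kappa$. Also, $\cE_0=\cE$.

We replace $\cE$ by $\cE_\kappa$ in the system, keeping the weight $\hat u\,d\hat A$ in the definition of $\cB$. By the implicit function theorem, the curve of solutions persists for $|\kappa|$ small, and $\mu_2$ still has opposite signs at its ends. So $\mu_2=0$ for some $F$, and then $\mu_1=0$ by \eqref{imp}. By Lemma \ref{ring}, the corresponding surface is an embedded torus in $\Ek$, and it satisfies $2H+\delta K_e=2$. \qed

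\end{document}
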